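# Hausdorff and packing dimensions of the images of general self-similar random fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X$ be a measurable $H$-self-similar random field from $\mathbb R^N$ to $\mathbb R^d$ with stationary increments, isotropic if $N\ge2$. Nothing is assumed about moments, densities or sample path regularity. We prove that the occupation measures of $X$ are exact dimensional, with a common dimension $\Delta\le\min\{d,N/H\}$, and that for every finite Borel measure $\mu$, almost surely,
$$\dim_{\rm H}\mu_X=\min\{\Delta,\ H^{-1}\dim_{\rm H}\mu\},\qquad \dim_{\rm P}\mu_X=H^{-1}\operatorname{Dim}_{H\Delta}\mu .$$
The same formulas hold for the images of analytic sets under a modification of $X$. We characterize the case $\Delta=N/H$, give a qualitative criterion for the fractional Brownian formulas to hold, and show that every value in $(0,\min\{d,1/H\}]$ occurs when $N=1$.

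*Keywords:* exact dimensionality; Hausdorff dimension; images; occupation measure; packing dimension profiles; self-similar random fields.

## 1. Introduction

The Hausdorff and packing dimensions of its images are basic measures of the irregularity of a random field. They are well understood for Lévy processes and for many Gaussian fields; see Kahane (1985) and Xiao (2004). This paper studies them for self-similar fields with stationary increments in general.

Let $X=\{X(t),t\in\mathbb R^N\}$ take values in $\mathbb R^d$, and write $\mu_X=\mu\circ X^{-1}$ for a Borel measure $\mu$ on $\mathbb R^N$. Given $H>0$, the field is called *$H$-SSSI* if, for all $c>0$ and $s\in\mathbb R^N$,
$$X(c\,\cdot)\overset d=c^HX\qquad\text{and}\qquad X(s+\cdot)-X(s)\overset d=X \tag{1.1}$$
in the sense of finite-dimensional distributions. It is *isotropic* if $X(R\,\cdot)\overset d=X$ for all $R\in SO(N)$. Isotropy is automatic when $N=1$.

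For fractional Brownian motion of index $H$ and an analytic set $E$, one has almost surely
$$\dim_{\rm H}X(E)=\min\Big\{d,\frac1H\dim_{\rm H}E\Big\},\qquad \dim_{\rm P}X(E)=\frac1H\operatorname{Dim}_{Hd}E. \tag{1.2}$$
The first formula is in Kahane (1985). The second, due to Xiao (1997), involves the packing dimension profile of Falconer and Howroyd (1997).

Related results for other self-similar fields were obtained by Kôno (1986), Zähle (1991), Lin and Xiao (1994), Benassi, Cohen and Istas (2003) and Kern and Sönmez (2017). The work closest to ours is Shieh and Xiao (2010). They proved the analog of (1.2) for image measures under a maximal inequality and a small-ball estimate, which for SSSI fields read
$$\text{(C1)}\quad \mathbb P\Big\{\sup_{\|t\|\le1}\|X(t)\|\ge u\Big\}\le Ku^{-\beta},\qquad\quad \text{(C2)}\quad \mathbb P\{\|X(t)\|\le\|t\|^Hr\}\le Kr^d .$$
They obtained both formulas for sets under a uniform Hölder condition, and concluded that the dimensions of the images are governed by $H$ and depend little on the law. For general random maps, see López, Moreira and Silva (2014), Falconer (2017) and Angelini (2026).

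In these works the lower bounds rest on a density or small-ball hypothesis such as (C2). Such a hypothesis can be hard to verify; see Moldavskaya (2026) for Hermite processes. It can fail badly while (1.2) holds (Example 5.5), and (1.2) can itself fail (Example 5.6). So it is natural to ask what is true when only (1.1) and isotropy are assumed.

We show that the law of $X$ then enters through a single quantity, the sojourn exponent
$$\Delta=\lim_{r\to0}\frac{\log\lambda\{t:\|t\|\le1,\ \|X(t)\|\le r\}}{\log r}, \tag{1.3}$$
where $\lambda$ is Lebesgue measure. This limit always exists (Theorem 3.1). Our main result, Theorem 3.6, states that for every finite Borel measure $\mu$,
$$\dim_{\rm H}\mu_X=\min\Big\{\Delta,\frac1H\dim_{\rm H}\mu\Big\},\qquad \dim_{\rm P}\mu_X=\frac1H\operatorname{Dim}_{H\Delta}\mu\qquad\text{a.s.} \tag{1.4}$$
Thus (C1) is never needed for measures, and (C2) serves only to identify $\Delta$. Theorem 4.1 gives the same formulas for sets, after a Lebesgue null set of times has been discarded. This null set cannot be ignored in general, even when $X$ is continuous (Example 5.7), and we do not determine its contribution to the image.

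We also show that $\Delta=N/H$ if and only if $X$ is one-to-one off a null set (Theorem 5.1). As a consequence, (C2) can be replaced by a purely qualitative assumption: the conditional law of an increment given the past is absolutely continuous (Theorem 5.2).

The proof has two parts. First, we apply ergodic theory to the scaling transformation to obtain the asymptotics of sojourn times in two scales. This adapts the method of Ledrappier and Young (1985), as developed for self-similar measures by Feng and Hu (2009), Hochman (2010) and Falconer and Jin (2014). Second, we use these pathwise asymptotics in place of both (C1) and (C2). The tools here are a counting argument, related to those in Feng, Lo and Ma (2022), and an average over similarities, as in the intersection theorems of Kahane and Mattila (see Mattila (1995), Chapter 13).

Section 2 collects the facts we need from geometric measure theory. Sections 3 and 4 treat image measures and image sets, respectively. Section 5 contains criteria for computing $\Delta$, and examples.

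Throughout, balls $B(x,r)$ are closed, logarithms are to base 2, and $r_n=2^{-Hn}$. The letter $K$ denotes finite positive constants. They may depend on the sample point, on $\varepsilon$ and on a base point, but not on the scales $\rho,r,n$.

## 2. Preliminaries

### 2.1. Dimensions of sets and measures

See Falconer (1997) and Mattila (1995) for background. For a finite non-zero Borel measure $\mu$ on $\mathbb R^n$, let $\underline D(\mu,x)$ and $\overline D(\mu,x)$ be the lower and upper limits of $\log\mu(B(x,r))/\log r$ as $r\to0$. Then
$$\dim_{\rm H}\mu=\operatorname*{ess\,inf}\underline D(\mu,\cdot),\qquad \dim_{\rm P}\mu=\operatorname*{ess\,inf}\overline D(\mu,\cdot).$$
The upper dimensions $\dim^*_{\rm H}\mu$ and $\dim^*_{\rm P}\mu$ are the corresponding essential suprema. The measure is *exact dimensional* if $\underline D$ and $\overline D$ equal the same constant $\mu$-a.e. We always have $\overline D(\mu,\cdot)\le n$ $\mu$-a.e., and
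$$\dim_{\rm P}\{x:\overline D(\mu,x)\le\gamma\}\le\gamma. \tag{2.1}$$

Let $\mathcal M_c^+(E)$ be the family of finite non-zero Borel measures with compact support in $E$. If $E$ is analytic, $f$ is a Borel function and $\dim$ is either $\dim_{\rm H}$ or $\dim_{\rm P}$, then
$$\dim f(E)=\sup\{\dim\mu_f:\mu\in\mathcal M_c^+(E)\}; \tag{2.2}$$
see Shieh and Xiao (2010), Lemma 4.2.

### 2.2. Differentiation of measures

Let $\nu,\nu'$ be finite Borel measures on $\mathbb R^d$, and put $Q(x,r)=\nu'(B(x,r))/\nu(B(x,r))$. We use three consequences of the Besicovitch covering theorem (Mattila (1995), Theorems 2.12 and 2.19).

- **(B1)** $\nu\{x:\sup_rQ(x,r)>u\}\le K\nu'(\mathbb R^d)/u$, where $K$ depends only on $d$.
- **(B2)** If $\nu'\ll\nu$, then $Q(x,r)\to(d\nu'/d\nu)(x)$ as $r\to0$ for $\nu$-a.e. $x$. In particular, the limit is positive and finite $\nu'$-a.e.
- **(B3)** If $\liminf_{r\to0}Q(x,r)<\infty$ for $\nu'$-a.e. $x$, then $\nu'\ll\nu$.

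### 2.3. Packing dimension profiles

For $a\ge0$ and a finite Borel measure $\mu$ on $\mathbb R^N$, let
$$F_a^\mu(s,\rho)=\int\min\Big\{1,\Big(\frac\rho{\|t-s\|}\Big)^a\Big\}\,\mu(dt).$$
The profiles $\operatorname{Dim}_a\mu$ and $\operatorname{Dim}^*_a\mu$ are the $\mu$-essential infimum and supremum of $\limsup_{\rho\to0}\log F_a^\mu(s,\rho)/\log\rho$. For sets, $\operatorname{Dim}_aE=\sup\{\operatorname{Dim}_a\mu:\mu\in\mathcal M_c^+(E)\}$. The function $a\mapsto\operatorname{Dim}_a\mu$ is continuous and equals $\dim_{\rm P}\mu$ for $a\ge N$ (Falconer and Howroyd (1997)).

Clearly $F_a^\mu(s,\rho)\le F_a^\mu(s,2\rho)\le2^aF_a^\mu(s,\rho)$. If $U$ is an open ball and $s\in U\cap\operatorname{supp}\mu$, then
$$K^{-1}\rho^a\le F_a^{\mu|_U}(s,\rho)\le F_a^\mu(s,\rho)\le KF_a^{\mu|_U}(s,\rho),\qquad 0<\rho\le1, \tag{2.3}$$
because the mass outside $U$ contributes $O(\rho^a)$.

**Lemma 2.1.** *If $\mu$ is carried by $B(s,1)$ and $M_n=\max_{0\le j\le n}\mu(B(s,2^{-j}))2^{-a(n-j)}$, then*
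$$M_n\le F_a^\mu(s,2^{-n})\le2^a(n+1)M_n. \tag{2.4}$$
*For every finite $\mu$ and $s\in\operatorname{supp}\mu$,*
$$\liminf_{\rho\to0}\frac{\log F_a^\mu(s,\rho)}{\log\rho}=\min\{a,\underline D(\mu,s)\}. \tag{2.5}$$

*Proof.* Splitting the integral into dyadic annuli gives (2.4). By (2.3), it suffices to prove (2.5) for $\mu$ carried by $B(s,1)$. The terms $j=0$ and $j=n$ in $M_n$ give "$\le$". If $\mu(B(s,\rho))\le K\rho^b$ for all $\rho\le 1$, then $M_n\le K2^{-n\min\{a,b\}}$, which gives "$\ge$". ∎

## 3. Dimensions of the image measures

From now on, $X$ is a jointly measurable $H$-SSSI field. Isotropy is assumed only where stated. For a Borel function $f:\mathbb R^N\to\mathbb R^d$, put $f^s=f(s+\cdot)-f(s)$ and
$$T_f(\rho,r)=\lambda\{t\in B(0,\rho):\|f(t)\|\le r\},\qquad k_f(\rho,r)=\rho^{-N}T_f(\rho,r).$$
For a bounded Borel set $J$, the *occupation measure* of $J$ is $\nu_J=(\lambda|_J)_X$. Thus $T_{X^s}(\rho,r)=\nu_{B(s,\rho)}(B(X(s),r))$.

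For any $\sigma$-finite Borel measure $m$ on $\mathbb R^N$, the law of $X$ as a random element of $L^0(m)$ is determined by its finite-dimensional distributions. This allows us to transfer the events below between fields with the same distributions. In particular, $X^s$ has the law of $X$ for every $s$. By Fubini's theorem, an almost sure property of $X$ holds almost surely for $X^s$ at $m$-a.e. $s$. Conversely, a property that almost surely holds for $X^s$ at $\lambda$-a.e. $s$ in a ball is an almost sure property of $X$.

### 3.1. Sojourn times and occupation measures

For $\delta\ge0$, call $f$ *$\delta$-regular* if for every $\varepsilon>0$ there is a constant $K$ such that
$$K^{-1}r^{\delta+\varepsilon}\le T_f(1,r)\le Kr^{\delta-\varepsilon},\qquad 0<r\le1, \tag{3.1}$$
$$K^{-1}\rho^{N-H\delta+\varepsilon}\le\frac{T_f(\rho,r)}{T_f(1,r)}\le K\rho^{N-H\delta-\varepsilon},\qquad 0<r\le\rho^H\le1. \tag{3.2}$$
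In that case, for every $\varepsilon>0$ and all $\rho,r\in(0,1]$,
$$K^{-1}r^{\varepsilon}\min\{1,(r/\rho^H)^\delta\}\,\mathbf 1_{\{r\le\rho^H\}}\le k_f(\rho,r)\le Kr^{-\varepsilon}\min\{1,(r/\rho^H)^\delta\}, \tag{3.3}$$
$$k_f(\rho,r)\le K\rho^{-H\delta-\varepsilon}\,T_f(1,r). \tag{3.4}$$
For $r\le\rho^H$ these follow directly from (3.1) and (3.2). For $r>\rho^H$, use that $k_f$ is bounded and that $T_f(1,r)\ge T_f(1,\rho^H)$.

**Theorem 3.1.** *Almost surely, the limit $\Delta$ in (1.3) exists and $0\le\Delta\le\min\{d,N/H\}$. Moreover:*

1. *For each $s\in\mathbb R^N$, the function $X^s$ is almost surely $\Delta$-regular, with the same $\Delta$.*
2. *Almost surely, $\nu_J$ is exact dimensional of dimension $\Delta$ for every bounded Borel set $J$ with $\lambda(J)>0$.*
3. *Let $J$ be a ball and let $\lambda|_J=\int\sigma_x\,\nu_J(dx)$ be the disintegration of $\lambda|_J$ along the level sets $X^{-1}(x)$. Almost surely, $\sigma_x$ is exact dimensional of dimension $N-H\Delta$ for $\nu_J$-a.e. $x$.*

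*Proof.* The map $\theta f=2^Hf(\cdot/2)$ is invertible on $L^0(\lambda)$ and preserves the law of $X$. It satisfies
$$T_{\theta f}(\rho,r)=2^NT_f(\rho/2,2^{-H}r). \tag{3.5}$$
For real $v\ge0$, define
$$g_v(f)=\log\frac{T_f(1,2^{-Hv})}{T_f(1/2,2^{-Hv})}\ge0 .$$

*Step 1: a maximal inequality.* Let $I=B(0,1/4)$ and $J=B(0,2)$. For $s\in I$ we have $I\subset B(s,1/2)$ and $B(s,1)\subset J$. Hence
$$\sup_v2^{g_v(X^s)}\le\sup_r\frac{\nu_J(B(X(s),r))}{\nu_I(B(X(s),r))},$$
and the denominators are positive for a.e. $s\in I$. By (B1), the right side exceeds $u$ on a subset of $I$ of Lebesgue measure at most $K/u$, with $K$ non-random. Taking expectations gives $\mathbb P\{\sup_v2^{g_v(X)}>u\}\le K/u$. Therefore
$$\mathbb E\sup_vg_v(X)<\infty. \tag{3.6}$$
By scaling, we also see that almost surely $T_X(\rho,r)>0$ for all $\rho,r>0$.

*Step 2: convergence of $g_v$.* Let $J$ be any ball. Apply (B2) to the images of $\varphi\,\lambda|_J$, with $\varphi$ in a countable dense set of non-negative continuous functions. We find that, for $\nu_J$-a.e. $x$, normalized Lebesgue measure on $J\cap X^{-1}(B(x,r))$ converges weakly to $\sigma_x$ as $r\to0$. Also, $s\in\operatorname{supp}\sigma_{X(s)}$ for a.e. $s\in J$. So for a.e. $s\in J$, and all but countably many $\rho$ with $B(s,\rho)\subset J$,
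$$\lim_{r\to0}\frac{T_{X^s}(\rho,r)}{\nu_J(B(X(s),r))}=\sigma_{X(s)}(B(s,\rho))>0. \tag{3.7}$$

Take $J=B(0,2)$ and $s\in I$. By Fubini's theorem, for a.e. $\rho\in(0,1]$ the ratio $T_X(\rho,r)/T_X(\rho/2,r)$ converges almost surely as $r\to0$. By self-similarity, the probability of convergence does not depend on $\rho$. Hence $g_v(X)\to g(X)$ almost surely as $v\to\infty$, and $g(X)$ is integrable.

*Step 3: the ratio in (3.2).* Let $\mathcal I$ be the $\theta$-invariant $\sigma$-field, and put $h=\mathbb E(g\mid\mathcal I)\ge0$. We argue as in Maker's ergodic theorem. For an integer $m\ge1$ and $v\ge m-1$, (3.5) gives
$$\log\frac{T_X(1,2^{-Hv})}{T_X(2^{-m},2^{-Hv})}=\sum_{j=0}^{m-1}g_{v-j}(\theta^jX).$$
Put $G_l=\sup_{v\ge l}|g_v-g|$. For $m\ge l$, the last sum differs from $\sum_{j<m}g(\theta^jX)$ by at most
$$\sum_{j=0}^{m-1}G_l(\theta^jX)+\sum_{j=m-l}^{m-1}G_0(\theta^jX).$$
By (3.6) and Birkhoff's theorem, this bound divided by $m$ tends to $\mathbb E(G_l\mid\mathcal I)$. The latter decreases to $0$ as $l\to\infty$. Thus, almost surely,
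$$\sup_{v\ge m-1}\Big|\log\frac{T_X(1,2^{-Hv})}{T_X(2^{-m},2^{-Hv})}-hm\Big|=o(m). \tag{3.8}$$
By monotonicity in $\rho$, this proves (3.2) with $h$ in place of $N-H\delta$.

*Step 4: proof of (3.1).* Let $\phi(f)=-\log T_f(1,1)$, which is almost surely finite. By (3.5), $\phi\circ\theta-\phi\ge-N$. Birkhoff's theorem for non-negative functions then shows that $\phi(\theta^mX)/m$ converges almost surely in $[-N,\infty]$. By stationarity it converges to $0$ in probability, so the limit is $0$. This is why no moment assumption is needed.

Now $\log T_X(2^{-m},r_m)=-Nm-\phi(\theta^mX)$. Combining this with (3.8) gives
$$\log T_X(1,r_m)=-(N-h)m+o(m).$$
Hence the limit (1.3) exists, $X$ is $\Delta$-regular, and
$$H\Delta=N-h. \tag{3.9}$$
In particular, $0\le\Delta\le N/H$, and $\Delta$ is $\theta$-invariant.

*Step 5: translation invariance.* We use the argument of Mautner's lemma. Regard $\Delta$ as a bounded Borel function on $L^0(\lambda)$, and put $w(s)=\mathbb E|\Delta(X^s)-\Delta(X)|$. Since $\theta(X^s)=(\theta X)^{2s}$, the invariance of $\Delta$ gives $w(s)=w(2s)$.

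Next, $X^s(t)-X(t)$ is the difference of two variables distributed as $X(s)$, and $X(2^{-n}s)\to0$ in probability. Hence $X^{2^{-n}s}\to X$ in probability in $L^0(\lambda)$, with the topology of local convergence in measure. All these fields have the same law. Approximating $\Delta$ in $L^1$ by bounded continuous functions, we obtain $w(2^{-n}s)\to0$. Thus $w(s)=0$, which proves assertion 1.

*Step 6: assertions 2 and 3.* Fix a path for which $X^s$ is $\Delta$-regular for a.e. $s$. Let $J$ be bounded and let $I$ be a ball of radius $1/4$. Choose a ball $J'$ containing $J$ and the $1$-neighborhood of $I$. For $s\in I\cap J$, both $\nu_J(B(X(s),r))$ and $T_{X^s}(1,r)$ lie between $\nu_{I\cap J}(B(X(s),r))$ and $\nu_{J'}(B(X(s),r))$. By (B2), these two bounds are comparable as $r\to0$ for a.e. $s\in I\cap J$. Covering $J$ by such balls $I$ proves assertion 2, and hence $\Delta\le d$. Assertion 3 follows from (3.7) and (3.2). ∎

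**Remark 3.2.** By assertion 2, $\Delta$ is determined by the restriction of $X$ to any ball. It is unchanged when $X$ is replaced by $c^{-H}X^b(cR\,\cdot)$. It may be random, but it is constant if the scaling transformations are ergodic.

### 3.2. Upper bounds

The results of this subsection are deterministic.

**Lemma 3.3.** *Let $f$ be a Borel function and $\mu$ a finite Borel measure. For all $\rho,r,\eta>0$, the set*
$$W=\big\{s:\ \mu_f(B(f(s),r))<\eta\,\mu(B(s,\rho))\,k_{f^s}(\rho,r)\big\}$$
*satisfies $\mu(W)\le K\eta\,\mu(\mathbb R^N)$, where $K$ depends only on $N$ and $d$.*

*Proof.* Partition $\mathbb R^N$ into congruent cubes $I$ of diameter $\rho$, and $\mathbb R^d$ into congruent cubes $Q$ of diameter $r$. Let $I^*$ and $Q^*$ be their closed $\rho$- and $r$-neighborhoods. If $W\cap I\cap f^{-1}(Q)$ contains a point $s$, then
$$\mu(I\cap f^{-1}(Q))\le\mu_f(B(f(s),r))\le\eta\,\mu(I^*)\,\rho^{-N}\lambda(I^*\cap f^{-1}(Q^*)).$$
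The sets $Q^*$ have bounded overlap, so summing over $Q$ gives $\mu(W\cap I)\le K\eta\,\mu(I^*)$. The sets $I^*$ also have bounded overlap, and summing over $I$ completes the proof. ∎

**Proposition 3.4.** *Suppose that $f^s$ is $\delta$-regular for $\mu$-a.e. $s$. Then for $\mu$-a.e. $s$, every $\varepsilon>0$ and all small $r$,*
$$\mu_f(B(f(s),r))\ge r^\varepsilon F^\mu_{H\delta}(s,r^{1/H}). \tag{3.10}$$
*In particular, $\dim_{\rm H}\mu_f\le\min\{\delta,H^{-1}\dim_{\rm H}\mu\}$ and $\dim_{\rm P}\mu_f\le H^{-1}\operatorname{Dim}_{H\delta}\mu$.*

*Proof.* By (2.3), we may assume that $\mu$ is carried by a ball of radius $1/2$. Apply Lemma 3.3 with $r=r_n$, $\eta=n^{-3}$ and $\rho=2^{-j}$ for $0\le j\le n$. The Borel–Cantelli lemma and (3.3) show that, for $\mu$-a.e. $s$ and all large $n$,
$$\mu_f(B(f(s),r_n))\ge K^{-1}n^{-3}r_n^\varepsilon\max_{0\le j\le n}\mu(B(s,2^{-j}))\,2^{-H\delta(n-j)}.$$
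Since $\varepsilon$ is arbitrary, (2.4) gives (3.10) along $r_n$. Monotonicity and the doubling property of $F$ extend it to all small $r$. The bounds on the dimensions follow from (2.5) and the definitions. ∎

### 3.3. Lower bounds and the main theorem

Let $\pi$ be the law of $(c,R)$, where $c$ is uniform on $[1/2,1]$ and $R$ is an independent Haar-distributed element of $SO(N)$. For $t\ne0$, the vector $cRt$ lies in $B(0,\|t\|)$ and has a density bounded by $K\|t\|^{-N}$. Hence, for every Borel function $f$,
$$\pi\{(c,R):\|f(cRt)\|\le r\}\le Kk_f(\|t\|,r). \tag{3.11}$$
This pathwise inequality is our substitute for (C2).

**Proposition 3.5.** *Let $X$ be isotropic, and let $\mu,\mu_1,\mu_2,\dots$ be finite Borel measures on $B(0,1)$.*

1. *Almost surely, for every $\varepsilon>0$ and all large $n$,*
$$\mu_n\{t:\|X(t)\|\le r_n\}\le r_n^{-\varepsilon}F^{\mu_n}_{H\Delta}(0,2^{-n}).$$
2. *Almost surely on the event $\{\underline D(\mu,0)>H\Delta\}$,*
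$$\liminf_{r\to0}\frac{\mu\{t:\|X(t)\|\le r\}}{T_X(1,r)}<\infty .$$

*Proof.* For fixed $(c,R)$, the field $Y=c^{-H}X(cR\,\cdot)$ has the same distributions as $X$ and, almost surely, the same $\Delta$. It therefore suffices to prove each assertion for $Y$, for one pair $(c,R)$. By Fubini's theorem, it is enough to fix a $\Delta$-regular path of $X$ and prove it for $\pi$-a.e. $(c,R)$.

By (3.11) and (3.3),
$$\int\mu_n\{t:\|X(cRt)\|\le r_n\}\,d\pi\le Kr_n^{-\varepsilon/2}F^{\mu_n}_{H\Delta}(0,2^{-n}).$$
Since $c\le1$, the inequality $\|Y(t)\|\le r_n$ implies $\|X(cRt)\|\le r_n$. Assertion 1 now follows from Markov's inequality and the Borel–Cantelli lemma under $\pi$.

If $\underline D(\mu,0)>H\Delta$, then for small $\varepsilon$, (3.11) and (3.4) give
$$\int\frac{\mu\{t:\|X(cRt)\|\le r_n\}}{T_X(1,r_n)}\,d\pi\le K\int\|t\|^{-H\Delta-\varepsilon}\mu(dt)<\infty .$$
By Fatou's lemma, the integrand on the left has a finite lower limit for $\pi$-a.e. $(c,R)$. Its numerator is $\mu\{t:\|Y(t)\|\le c^{-H}r_n\}$. By (3.2), for large $n$,
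$$T_Y(1,c^{-H}r_n)=c^{-N}T_X(c,r_n)\ge K^{-1}T_X(1,r_n).$$
This proves assertion 2. ∎

**Theorem 3.6.** *Let $X$ be a measurable isotropic $H$-SSSI field, and let $\mu$ be a finite non-zero Borel measure on $\mathbb R^N$. Almost surely, for $\mu$-a.e. $s$,*
$$\log\mu_X(B(X(s),r))=\log F^\mu_{H\Delta}(s,r^{1/H})+o(\log r)\qquad\text{as }r\to0. \tag{3.12}$$
*Consequently, almost surely,*
$$\dim_{\rm H}\mu_X=\min\Big\{\Delta,\frac1H\dim_{\rm H}\mu\Big\},\qquad\dim_{\rm P}\mu_X=\frac1H\operatorname{Dim}_{H\Delta}\mu,$$
$$\dim^*_{\rm H}\mu_X=\min\Big\{\Delta,\frac1H\dim^*_{\rm H}\mu\Big\},\qquad\dim^*_{\rm P}\mu_X=\frac1H\operatorname{Dim}^*_{H\Delta}\mu .$$
*Moreover, $\mu_X\ll\lambda_X$ almost surely on the event $\{\dim_{\rm H}\mu>H\Delta\}$.*

*Proof.* By (B2) and (2.3), we may assume that $\mu$ is carried by a ball $U$ of radius $1/2$. Almost surely, $X^s$ is $\Delta$-regular for $\mu$-a.e. $s$, so Proposition 3.4 gives one inequality in (3.12).

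For the other, fix $s\in U$. Apply Proposition 3.5(1) to $X^s$, with every $\mu_n$ equal to the translate of $\mu$ by $-s$. Almost surely,
$$\mu_X(B(X(s),r_n))\le r_n^{-\varepsilon}F^\mu_{H\Delta}(s,2^{-n})$$
for all large $n$. Fubini's theorem and the doubling property of $F$ give (3.12). The four formulas follow from (3.12) and (2.5).

Finally, let $J$ be the ball of radius $2$ concentric with $U$. For $s\in U$ we have $T_{X^s}(1,r)\le\nu_J(B(X(s),r))$. Proposition 3.5(2), Fubini's theorem and (B3) show that $\mu_X\ll\nu_J$ almost surely on $\{\dim_{\rm H}\mu>H\Delta\}$. ∎

**Remark 3.7.**

- The fractional Brownian formulas hold for all $\mu$ if and only if $\Delta=\min\{d,N/H\}$ almost surely. So the Hausdorff formula for Lebesgue measure on one ball implies both the Hausdorff and the packing formula for every measure.
- If $X$ is not isotropic, apply the theorem to $X(R\,\cdot)$ with an independent Haar-distributed $R$. The conclusions then hold for almost every rotation of $\mu$. A rotation is needed in general, as fields depending on only one coordinate show.
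- For a random orthogonal projection of $\mathbb R^N$ onto $\mathbb R^d$, we have $H=1$ and $\Delta=d$. The theorem then reduces to the projection theorems of Marstrand, Mattila, and Falconer and Howroyd for measures.

### 3.4. Fields without self-similarity

Lemma 3.3 and (3.11) hold for every Borel function. They give a version of Theorem 3.6 that applies to the paths of any measurable field.

**Theorem 3.8.** *Let $f:\mathbb R^N\to\mathbb R^d$ be Borel, and let $\mu$ be a finite Borel measure with $\dim_{\rm H}\mu>0$. For almost every similarity $\tau(t)=b+cRt$, the measure $m=\mu_\tau$ has the following property. For $m$-a.e. $s$, the numbers $\underline D(m_f,f(s))$ and $\overline D(m_f,f(s))$ are the lower and upper limits of $\log\Phi(s,r)/\log r$ as $r\to0$, where*
$$\Phi(s,r)=\sup_{0<\rho\le1}m(B(s,\rho))\,k_{f^s}(\rho,r).$$

*Proof.* Put $V_n(s)=m_f(B(f(s),2^{-n}))$. For $m$-a.e. $s$, we have $V_n(s)\ge2^{-(d+1)n}$ for large $n$. Since $\dim_{\rm H}m>0$, it follows that
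$$n^2m(B(s,2^{-n^2}))=o(V_n(s)). \tag{3.13}$$
Note also that $k_{f^s}(\rho,r)\le2^Nk_{f^s}(\rho',r)$ whenever $\rho\le\rho'\le2\rho$. Apply Lemma 3.3 with $r=2^{-n}$, $\eta=n^{-4}$ and $\rho=2^{-j}$ for $0\le j\le n^2$. With (3.13) and the Borel–Cantelli lemma, this gives $\Phi(s,2^{-n})\le Kn^4V_n(s)$ for $m$-a.e. $s$ and large $n$.

For the converse, rescaling $\mu$ and using (B2), we may assume that $c\in[1/2,1]$ and that $\mu$ is carried by a ball of radius $1/2$. Fix $x$ in this ball and $s\in\mathbb R^N$, and put $b=s-cRx$. Apply (3.11) to $f^s$, and use the Borel–Cantelli lemma. For $\pi$-a.e. $(c,R)$ and large $n$,
$$V_n(s)\le n^2\int k_{f^s}(\|y-x\|,2^{-n})\,\mu(dy)\le Kn^4\Phi(s,2^{-n})+Kn^2m(B(s,2^{-n^2})).$$
The second inequality uses dyadic annuli and $\mu(B(x,\rho))\le m(B(s,\rho))$. By Fubini's theorem, the estimate holds for a.e. $\tau$ and $m$-a.e. $s$. The last term is absorbed by (3.13), and monotonicity in $r$ completes the proof. ∎

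## 4. Dimensions of the image sets

An image set can be changed by altering $X$ on a null set of times. We therefore introduce the random Borel set of *regular times*
$$\Lambda=\{s\in\mathbb R^N:X^s\text{ is }\Delta\text{-regular}\}.$$
By Theorem 3.1, each fixed $s$ belongs to $\Lambda$ almost surely. Hence $\Lambda$ almost surely has full Lebesgue measure, and $\widetilde X=X\mathbf 1_\Lambda$ is a measurable modification of $X$.

**Theorem 4.1.** *Let $X$ be a measurable isotropic $H$-SSSI field. For every non-empty analytic set $E\subset\mathbb R^N$, almost surely,*
$$\dim_{\rm H}\widetilde X(E)=\min\Big\{\Delta,\frac1H\dim_{\rm H}E\Big\},\qquad\dim_{\rm P}\widetilde X(E)=\frac1H\operatorname{Dim}_{H\Delta}E .$$
*The right sides are also lower bounds for $\dim_{\rm H}X(E)$ and $\dim_{\rm P}X(E)$.*

*Proof.* The sets $\widetilde X(E)$ and $X(E\cap\Lambda)$ differ by at most one point. For a fixed path, Proposition 3.4 applies simultaneously to all $\mu\in\mathcal M_c^+(E\cap\Lambda)$. Together with (2.2), it gives both upper bounds.

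For the lower bounds we must allow for the randomness of $\Delta$. The functions $a\mapsto\operatorname{Dim}_a\mu$ belong to the separable space $C[0,N]$. So there is a countable family $\mathcal M\subset\mathcal M_c^+(E)$ such that
$$\sup_{\mu\in\mathcal M}\dim_{\rm H}\mu=\dim_{\rm H}E,\qquad\sup_{\mu\in\mathcal M}\operatorname{Dim}_a\mu=\operatorname{Dim}_aE\quad\text{for all }a\in[0,N].$$
Almost surely, every $\mu\in\mathcal M$ is carried by $E\cap\Lambda$ and satisfies (1.4). Restricting $\mu$ to a compact subset of $E\cap\Lambda$ of positive measure does not decrease $\dim_{\rm H}\mu_X$ or $\dim_{\rm P}\mu_X$. Now apply (2.2). ∎

**Corollary 4.2.** *Suppose in addition that $\Delta=\min\{d,N/H\}$ almost surely, and that the paths of $X$ are locally Hölder continuous of every order below $H$. Then (1.2) holds for $X$ itself and every non-empty analytic set $E$.*

*Proof.* Theorem 4.1 gives the lower bounds. The upper bounds in (1.2) hold for all fields with this Hölder property; see Shieh and Xiao (2010), Proposition 4.4. ∎

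On $\Lambda$ there are also uniform bounds, which do not require isotropy.

**Theorem 4.3.** *Let $\dim$ be $\dim_{\rm H}$ or $\dim_{\rm P}$. Almost surely, for all sets $E\subset\Lambda$,*
$$\dim E-(N-H\Delta)\le H\dim X(E)\le\dim E .$$
*In particular, if $\Delta=N/H$, then $\dim X(E)=H^{-1}\dim E$ simultaneously for all $E\subset\Lambda$.*

*Proof.* Fix $\varepsilon>0$. By countable stability, we may assume that $E$ has diameter at most $1/2$, and that (3.1) and (3.2) hold for all $X^s$, $s\in E$, with one constant. For small $\rho$ and $s\in E$, the set
$$S(s)=\{t\in B(s,\rho):\|X(t)-X(s)\|\le\rho^H\}$$
has measure at least $K^{-1}\rho^{N+(1+H)\varepsilon}$. The sets $S(s)$ and $S(s')$ are disjoint if $\|s-s'\|>2\rho$ or if $\|X(s)-X(s')\|>2\rho^H$.

If $E'\subset E$ has diameter at most $\rho$, the sets $S(s)$, $s\in E'$, lie in a ball of radius $2\rho$. Hence $X(E')$ is covered by $K\rho^{-(1+H)\varepsilon}$ balls of radius $2\rho^H$.

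If instead $X(E')$ has diameter at most $\rho^H$, fix $s_0\in E'$. The sets $S(s)$, $s\in E'$, lie in a set of measure $T_{X^{s_0}}(1,2\rho^H)\le K\rho^{H\Delta-H\varepsilon}$. Hence $E'$ is covered by $K\rho^{H\Delta-N-(1+2H)\varepsilon}$ balls of radius $2\rho$.

These covering bounds give both inequalities, up to $O(\varepsilon)$, for Hausdorff dimension and for upper box dimension. Countable decompositions then give them for packing dimension. Finally, let $\varepsilon\to0$. ∎

## 5. Applications

### 5.1. Criteria for the maximal dimension

The first result shows that $\Delta$ falls below $N/H$ exactly when distinct pieces of the path overlap in measure.

**Theorem 5.1.** *Almost surely, the following are equivalent:*

- (a) $\Delta=N/H$;
- (b) *$X$ is one-to-one on a Borel set whose complement is Lebesgue null;*
- (c) *$\nu_I\perp\nu_{I'}$ for all disjoint closed cubes $I,I'$ with rational vertices and sides parallel to the axes.*

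*Proof.* One-to-one Borel images of Borel sets are Borel, so (b) implies (c). Under (c), remove a null set from each pair $I,I'$ so that the remaining parts have disjoint images. There are countably many pairs and they separate points, so (b) follows.

Under (b), the measures $\sigma_x$ are point masses. Theorem 3.1(3) then gives (a).

Suppose that (a) holds. By (3.9), $h=\mathbb E(g\mid\mathcal I)=0$. Since $g\ge0$, almost surely on this event $g(\theta^jX)=0$ for all $j\in\mathbb Z$. The same is true of $X^s$ for a.e. $s$. Thus, for a.e. $s$,
$$\lim_{r\to0}\frac{T_{X^s}(\rho',r)}{T_{X^s}(\rho,r)}=1\qquad\text{for all }\rho,\rho'>0. \tag{5.1}$$
Suppose that two distinct points $s,s'$ satisfy (5.1) and $X(s)=X(s')$. Take $\rho<\|s-s'\|/2$ and $\rho'$ large. Then $B(s',\rho)\subset B(s,\rho')\setminus B(s,\rho)$, so $T_{X^{s'}}(\rho,r)=o(T_{X^s}(\rho,r))$ as $r\to0$. The symmetric relation holds as well, which is a contradiction. This proves (b). ∎

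Let $e=(1,0,\dots,0)$ and $\Pi=\{t\in\mathbb R^N:t_1\le0\}$.

**Theorem 5.2.** *Let $X$ be isotropic and let $0<\kappa\le d$. Then $\Delta\ge\min\{\kappa,N/H\}$ almost surely under either of the following conditions:*

1. *$\mathbb P\{\|X(e)\|\le r\}\le Kr^\kappa$ for all $r>0$;*
2. *the conditional law of $X(e)$ given $\{X(t),t\in\Pi\}$ almost surely has Hausdorff dimension at least $\kappa$.*

*In particular, $\Delta=\min\{d,N/H\}$ if this conditional law is almost surely absolutely continuous.*

*Proof.* Under condition 1, for every $\varepsilon>0$,
$$\mathbb E\,T_X(1,r)\le K\int_{B(0,1)}\min\{1,r^\kappa\|t\|^{-H\kappa}\}\,dt\le Kr^{\min\{\kappa,N/H\}-\varepsilon}.$$
The claim follows from Markov's inequality and the Borel–Cantelli lemma.

Assume condition 2. For a closed half-space $\Pi'$, define
$$A(\Pi')=\{x:\overline D(\nu_J,x)\le\Delta\text{ for some bounded Borel set }J\subset\Pi'\}.$$
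It suffices here to use the sets $J=\Pi'\cap B(0,n)$, $n\ge1$. So $A(\Pi')$ is a Borel set, and its dimension is at most $\Delta$ by (2.1). By Theorem 3.1(2), it carries $\nu_J$ for every bounded $J\subset\Pi'$.

Both $\Delta$ and $A(\Pi)$ are determined by the restriction of $X$ to $\Pi$. Hence $X(e)\notin A(\Pi)$ almost surely on $\{\Delta<\kappa\}$.

Now let $\Pi'=\{t:t_j\le q\}$ and $s\notin\Pi'$. Some similarity $t\mapsto b+cRt$ maps $(\Pi,e)$ to $(\Pi',s)$. Applying the preceding statement to $c^{-H}X^b(cR\,\cdot)$, we get $X(s)\notin A(\Pi')$ almost surely on $\{\Delta<\kappa\}$.

Any two cubes as in Theorem 5.1(c) can be labeled so that $I\subset\Pi'$ and $I'\cap\Pi'=\emptyset$ for such a half-space. By Fubini's theorem, $\nu_{I'}(A(\Pi'))=0$ almost surely on $\{\Delta<\kappa\}$, while $A(\Pi')$ carries $\nu_I$. Theorem 5.1 now gives $\Delta=N/H$ almost surely on $\{\Delta<\kappa\}$. ∎

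### 5.2. Independent coordinates and compositions

Compositions of independent SSSI processes were studied by Vervaat (1985). The exponent $\Delta$ can be computed for them, and also for fields with independent coordinates.

**Proposition 5.3.** *Let $X$ and $Y$ be independent measurable isotropic SSSI fields.*

1. *If both are defined on $\mathbb R^N$ and have index $H$, then $\Delta_{(X,Y)}=\min\{\Delta_X+\Delta_Y,\,N/H\}$ almost surely.*
2. *If $X$ has index $H$ and takes values in the parameter space of $Y$, which has index $H'$, then $Y\circ X$ is $HH'$-SSSI and $\Delta_{Y\circ X}=\min\{\Delta_Y,\,\Delta_X/H'\}$ almost surely.*

*Proof.* By (2.1) and Theorem 3.1(2), an occupation measure of $(X,Y)$ is carried by a product of sets of packing dimensions at most $\Delta_X$ and $\Delta_Y$. Together with $\Delta_{(X,Y)}\le N/H$, this gives the upper bound in assertion 1.

For the lower bound, condition on $X$. Apply Proposition 3.5(1) to $Y$, with $\mu_n$ equal to Lebesgue measure on $\{t\in B(0,1):\|X(t)\|\le r_n\}$. By (2.4) and (3.3), for large $n$,
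$$\begin{aligned}
T_{(X,Y)}(1,r_n)&\le Knr_n^{-\varepsilon}\max_{0\le j\le n}T_X(2^{-j},r_n)\,2^{-H\Delta_Y(n-j)}\\
&\le Knr_n^{-2\varepsilon}\max_{0\le j\le n}2^{-Nj-H(\Delta_X+\Delta_Y)(n-j)}.
\end{aligned}$$
The last maximum equals $r_n^{\min\{\Delta_X+\Delta_Y,N/H\}}$, which proves assertion 1.

For assertion 2, (1.1) follows by conditioning on $X$. Then apply Theorem 3.6 to $Y$ and an occupation measure of $X$, which has dimension $\Delta_X$. ∎

For instance, a real isotropic SSSI field with a local time has $\Delta=1$. A vector of $d$ independent copies therefore has $\Delta=\min\{d,N/H\}$. No integrability of the local time is required.

### 5.3. Examples

**Example 5.4 (Stable fields).** Suppose that $X$ is isotropic and that $X(e)$ has a full-dimensional stable law. This law has a bounded density, so $\Delta=\min\{d,N/H\}$ by Theorem 5.2. The fractional Brownian formulas then hold for all image measures, and for all analytic sets under $\widetilde X$. Boundedness of the paths is not needed. This covers $\alpha$-stable linear fractional motion with $\alpha H<1$ and the isotropic linear fractional stable fields with $N\ge2$, which are excluded in Shieh and Xiao (2010).

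**Example 5.5 (Sparse pulses).** The following construction is of the type introduced by Cioczek-Georges and Mandelbrot (1996). Let $0<H<1$, $\beta>0$ and $\psi(u)=(1-|u|)_+$. Let $(x_i,\ell_i)$ be a Poisson process on $\mathbb R\times(0,\infty)$ with intensity $\beta\ell^{-2}dx\,d\ell$, marked by independent standard Gaussian vectors $\xi_i\in\mathbb R^d$. Put
$$X(t)=\sum_i\ell_i^H\xi_i\Big[\psi\Big(\frac{t-x_i}{\ell_i}\Big)-\psi\Big(\frac{-x_i}{\ell_i}\Big)\Big].$$
The pulses contributing to $X(1)$ have intensity at most $4\beta\ell^{-1}d\ell$, and their coefficients are at most $\min\{\ell^H,\ell^{H-1}\}$. So the series converges and has moments of all orders. The process is $H$-SSSI, and we take a version that is locally Hölder continuous of every order below $H$.

For $0<u<1$, with probability at least $u^{4\beta/(H(1-H))}$ no contributing pulse has $u^{1/H}\le\ell_i\le u^{-1/(1-H)}$. The remaining pulses are independent of this event, and their sum has mean norm $O(u)$. Hence
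$$\mathbb P\{\|X(1)\|\le Ku\}\ge\tfrac12u^{4\beta/(H(1-H))}.$$
For small $\beta$, condition (C2) fails, and even negative moments of low order are infinite.

On the other hand, almost surely some pulse is supported in $(0,\infty)$ and is positive at $1$. Condition on all the $(x_i,\ell_i)$ and on the marks of the pulses not supported in $(0,\infty)$. These data determine the past, and given them $X(1)$ is a non-degenerate Gaussian vector. So its conditional law given the past is absolutely continuous. By Theorem 5.2 and Corollary 4.2, both formulas in (1.2) hold for every $\beta>0$.

**Example 5.6 (All values occur).** Let $N=1$, $H>0$ and $0<\delta<\min\{d,1/H\}$. Let $X$ be a real fractional Brownian motion of index $H\delta$. Let $Y$ be an independent process in $\mathbb R^d$ of index $1/\delta$: a fractional Brownian motion if $\delta>1$, and a two-sided rotation invariant $\delta$-stable Lévy process if $\delta\le1$.

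By Theorem 5.2, $\Delta_X=1$ and $\Delta_Y=\delta$. By Proposition 5.3, $Y\circ X$ is $H$-SSSI with $\Delta=\delta$. When $\delta>1$, this process has moments of all orders, Hölder paths of every order below $H$, and absolutely continuous joint laws at distinct non-zero times. Yet its range has dimension $\delta$, so (1.2) fails. The endpoint $\min\{d,1/H\}$ is attained by fractional Brownian motion for $H<1$ and by a stable Lévy process for $H\ge1$.

**Example 5.7 (Irregular times matter).** This example is in the spirit of Vervaat (1985). Let $H>1$, and let $(x_i,\ell_i)$ be a Poisson process with intensity $\ell^{-2}dx\,d\ell$. Let $m_i$ be the natural probability measure on $x_i+\ell_iC$, where $C$ is the middle-third Cantor set. Put $M=\sum_i\ell_i^Hm_i$.

The terms with $\ell_i\le1$ give $[0,1]$ expected mass $\int_0^1\ell^{H-2}d\ell<\infty$. The expected number of terms with $\ell_i>1$ that charge $[0,1]$ is at most $K\int_1^\infty\ell^{\log2/\log3-2}d\ell<\infty$. So $M$ is locally finite. It has no atoms and charges every interval.

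The distribution function $X$ of $M$, normalized by $X(0)=0$, is therefore a continuous, strictly increasing $H$-SSSI process. Theorem 5.1 gives $\Delta=1/H<1$, whereas $X([0,1])$ is an interval. Thus $\widetilde X$ cannot be replaced by $X$ in Theorem 4.1, even for continuous paths.
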